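\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The fully nonlinear Loewner-Nirenberg problem: isolated boundary singularities and classification on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the positive viscosity solutions of
\begin{align}\label{star}\tag{$*$}
\begin{cases}
f(\lambda(-A_w))=\frac12,\quad \lambda(-A_w)\in\Gamma&\text{in }\Omega\\
w=0&\text{on }\partial\Omega\setminus\{p_1,\dots,p_N\}
\end{cases}
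\end{align}
on an arbitrary bounded $C^{1,1}$ domain $\Omega\subset\R^n$, with no hypothesis at the boundary points $p_i$. Here $A_w$ is the Schouten tensor of $g_w=w^{-2}|dx|^2$, and $f$ is homogeneous and monotone but need not be concave or smooth. The half-space Liouville theorem of Duncan and Nguyen is the case of a ball with $N=1$.

Let $(-\mu_\Gamma^+,1,\dots,1)\in\partial\Gamma$. If $\mu_\Gamma^+>1$, then \eqref{star} has exactly one solution. If $\mu_\Gamma^+\le1$, then the solution set is order isomorphic to $[0,\infty)^N$. The parameters come from a local B\^ocher-type theorem, which describes every isolated boundary singularity. We also prove that a solution of the equation vanishes on an open part of the boundary if and only if $g_w$ is locally complete there. The classification therefore holds under this geometric boundary condition as well.
\end{abstract}

\setcounter{tocdepth}{2}
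\tableofcontents

\section{Introduction}

After an inversion, a Liouville theorem on a half-space becomes a statement about a ball with one boundary point deleted. For Laplace's equation, neither the shape of the domain nor the number of deleted points matters. On a smooth bounded domain, the nonnegative harmonic functions which vanish on the boundary away from $N$ points are the nonnegative combinations of $N$ Poisson kernels. For nonlinear equations the half-space theorem is often proved by symmetry, and it is a separate problem to find what remains when the symmetry is broken. We solve this problem for the fully nonlinear Loewner-Nirenberg equation.\medskip

Let $n\ge3$. The Schouten tensor of the metric $g_w=w^{-2}|dx|^2$, viewed as an endomorphism, is
\[
A_w=w\nabla^2w-\tfrac12|\nabla w|^2I .
\]
Writing $\lambda(\cdot)$ for the vector of eigenvalues, we consider the equation
\begin{equation}\label{eq}
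f(\lambda(-A_w))=\tfrac12,\qquad\lambda(-A_w)\in\Gamma .
\end{equation}
A \emph{solution} always means a positive continuous viscosity solution. With $\Gamma_n^+$ denoting the open positive orthant, we assume throughout that
\begin{align}
&\Gamma\subset\R^n\text{ is an open symmetric cone with }\Gamma_n^+\subseteq\Gamma\text{ and }\Gamma+\Gamma_n^+\subseteq\Gamma,\label{h1}\\
&f\in C^0(\overline\Gamma)\text{ is symmetric, $1$-homogeneous and nondecreasing in each }\lambda_i,\label{h2}\\
&f>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma,\qquad f(1,\dots,1)=1.\label{h3}
\end{align}
Up to normalisation, these are the hypotheses of Gonz\'alez, Li \& Nguyen \cite{GLN}. They involve no convexity, concavity, smoothness or strict ellipticity. Following Li \& Nguyen \cite{LN14}, put
\[
\mu_\Gamma^+=\sup\{m:(-m,1,\dots,1)\in\Gamma\}\in[0,\infty].
\]
The main examples are the multiples of $\sigma_k^{1/k}$ on the G{\aa}rding cones $\Gamma_k^+$. For these, $\mu_\Gamma^+\le1$ exactly when $k\ge\frac n2$.\medskip

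Duncan \& Nguyen \cite{DN} classified the solutions of \eqref{eq} in $\R^n_+$ which vanish on $\partial\R^n_+$. They assume in addition that $\Gamma$ is convex and that $f$ is smooth, strictly elliptic and satisfies a weak form of concavity. They found that $x_n$ is the only solution if $\mu_\Gamma^+>1$, and that the solutions form a one-parameter family of functions of $x_n$ if $\mu_\Gamma^+\le1$. By conformal invariance, this is the case of a ball with $N=1$ in the problem
\begin{equation}\label{P}
\begin{cases}
f(\lambda(-A_w))=\frac12,\quad \lambda(-A_w)\in\Gamma&\text{in }\Omega\\
w=0&\text{on }\partial\Omega\setminus E,
\end{cases}
\qquad E=\{p_1,\dots,p_N\}\subset\partial\Omega .
\end{equation}
The boundary condition means that $w$ tends to zero at each point of $\partial\Omega\setminus E$. Nothing is assumed at the points of $E$. Our main result treats \eqref{P} in general.

\begin{thm}\label{A}
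Assume \eqref{h1}--\eqref{h3}. Let $\Omega\subset\R^n$ be a bounded $C^{1,1}$ domain and let $p_1,\dots,p_N\in\partial\Omega$ be distinct.
\begin{enumerate}
\item If $\mu_\Gamma^+>1$, then \eqref{P} has exactly one solution, and it vanishes on all of $\partial\Omega$.
\item If $\mu_\Gamma^+\le1$, then the solutions of \eqref{P} form a family $\{w_{\mathbf b}:\mathbf b\in[0,\infty)^N\}$ such that
\begin{enumerate}
\item $w_{\mathbf b}\le w_{\mathbf b'}$ if and only if $b_i\le b_i'$ for every $i$;
\item $w_{\mathbf b}$ tends to zero at $p_i$ if and only if $b_i=0$;
\item $\mathbf b\mapsto w_{\mathbf b}$ is continuous into $C^0_{\mathrm{loc}}(\Omega)$;
\item $w_{\mathbf b}\to\infty$ locally uniformly in $\Omega$ as $|\mathbf b|\to\infty$.
\end{enumerate}
\end{enumerate}
\end{thm}

The number $b_i$ is determined by the behaviour of the solution at $p_i$. When $\mu_\Gamma^+\le1$, we fix in Lemma \ref{profile} a convex superlinear function $W$ such that $W(0)=0$ and $W(x_n)$ solves \eqref{eq} in $\R^n_+$. Its dilations are
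\begin{equation}\label{Wb}
W_b(t)=b^{-1}W(bt)\quad(b>0),\qquad W_0(t)=t .
\end{equation}
Our second result is local, and says that these functions model all isolated boundary singularities. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{thm}\label{B}
Let $(f,\Gamma)$ and $\Omega$ be as in Theorem \ref{A}, and let $p\in\partial\Omega$. Let $w$ solve \eqref{eq} in $\Omega\cap B_\rho(p)$ and vanish on $\partial\Omega\cap B_\rho(p)\setminus\{p\}$. Put $r=|x-p|$ and $\omega=\min\{r^2,r^{1/2}d\}$.
\begin{enumerate}
\item If $\mu_\Gamma^+>1$, then $w=d+O(\omega)$ as $x\to p$.
\item If $\mu_\Gamma^+\le1$, then there is a unique $b\ge0$ such that, for some $C$ and all $x\in\Omega$ near $p$,
\[
r^2\,W_b\Big(\frac{d-C\omega}{r^2}\Big)\le w(x)\le r^2\,W_b\Big(\frac{d+C\omega}{r^2}\Big).
\]
\end{enumerate}
\end{thm}

We call $b$ the \emph{mass} of $w$ at $p$. In Theorem \ref{A}, $w_{\mathbf b}$ is the unique solution with mass $b_i$ at each $p_i$. For the $\sigma_k$-equation one has $W'=(1+cW^n)^{1/(2k)}$. Along the normal at $p$, a solution of positive mass is then comparable to $r^{-2(n-k)/(2k-n)}$ if $k>\frac n2$, and to $r^2e^{c'b/r}$ if $k=\frac n2$.\medskip

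The condition $w=0$ is the customary substitute for completeness of $g_w$, but the two are not equivalent for general metrics, as is pointed out in \cite{DN}. We show that they are equivalent for solutions. Say that $g_w$ is \emph{locally complete near} $\Sigma\subset\partial\Omega$ if every curve in $\Omega$ which converges to a point of $\Sigma$ has infinite $g_w$-length.

\begin{thm}\label{C}
Let $(f,\Gamma)$ and $\Omega$ be as in Theorem \ref{A}, let $w$ solve \eqref{eq} in $\Omega$, and let $\Sigma\subset\partial\Omega$ be relatively open. Then $g_w$ is locally complete near $\Sigma$ if and only if $w=0$ on $\Sigma$.
\end{thm}

Thus Theorem \ref{A} lists all solutions whose metric is locally complete near $\partial\Omega\setminus E$, and $\Omega$ carries exactly one complete solution. On the half-space we obtain the classification of \cite{DN} under weaker hypotheses on both the equation and the solution.

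\begin{cor}\label{D}
Assume \eqref{h1}--\eqref{h3}. Let $w$ solve \eqref{eq} in $\R^n_+$, and suppose that $g_w$ is locally complete near $\partial\R^n_+$. If $\mu_\Gamma^+>1$, then $w=x_n$. If $\mu_\Gamma^+\le1$, then $w=W_b(x_n)$ for some $b\ge0$.
\end{cor}

Three difficulties arise in Theorems \ref{A} and \ref{B} which are absent on the half-space.
\begin{enumerate}
\item There is no reduction to an ODE. The equation is degenerate and solutions need not be $C^1$ \cite{LNX}, so we cannot linearise and appeal to a boundary Harnack principle.
\item When $\mu_\Gamma^+=1$, $W$ may grow exponentially. Theorem \ref{B} then determines $w$ only up to a bounded factor, which is not enough for the usual uniqueness argument.
\item Singular solutions cannot be added to produce several singularities.
\end{enumerate}
For the first, we send $p$ to infinity and use spheres centred below the boundary, an idea taken from \cite{DN}. Here they do not give symmetry, but they show that the level sets of the solution flatten at large scales. M\"obius images of $W_b$ then convert one value of the solution at a distant point into bounds on the whole domain. For the second, we combine a perturbation of $\sqrt w$ with dilations. For the third, we glue singular solutions into a suitable background supersolution.\medskip

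We now place these results among earlier work. For $E=\emptyset$ and smooth $\Omega$, existence and uniqueness in \eqref{P} are due to Loewner \& Nirenberg \cite{LN74} for $\sigma_1$, and to Gonz\'alez, Li \& Nguyen \cite{GLN} in general. The regularity of that solution is studied in \cite{LNX,WZ}, and the problem on manifolds in \cite{DN1,DN2}. Our argument for $\mu_\Gamma^+>1$ is close to the local boundary estimate of \cite{DN1}. The main content of Theorems \ref{A} and \ref{B} lies in the range $\mu_\Gamma^+\le1$, where that estimate is false \cite{DN}. Li \& Nguyen \cite{LN14} proved B\^ocher-type theorems at interior points for degenerate conformally invariant equations. Isolated boundary singularities were studied by Borghol \& V\'eron \cite{BV} for the $n$-Laplacian, and by Armstrong, Sirakov \& Smart \cite{ASS} for uniformly elliptic equations. We do not treat infinite sets $E$ or curved background metrics. Nor do we treat non-homogeneous $f$, for which a symmetry statement is given in \cite{DN}.\medskip

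Section \ref{s2} collects the basic tools. Theorem \ref{B} is proved in Section \ref{s3} and Theorem \ref{A} in Section \ref{s4}. Section \ref{s5} contains the proofs of Theorem \ref{C} and Corollary \ref{D}.

\section{Comparison, barriers and Lipschitz estimates}\label{s2}

We write $\mu=\mu_\Gamma^+$. We extend $f$ by zero outside $\Gamma$, so that it is continuous and nondecreasing on $\R^n$. The inner unit normal of $\Omega$ at $q$ is $\nu(q)$. We fix $r_0>0$ such that at each $q\in\partial\Omega$ there are interior and exterior tangent balls of radius $r_0$ whose closures meet $\partial\Omega$ only at $q$.

\subsection{The comparison principle}

\begin{defn}
Let $u$ be locally bounded between positive constants. It is a \emph{subsolution} if it is upper semicontinuous and $f(\lambda(-A_\psi))(x)\le\frac12$ whenever $\psi\in C^2$ touches $u$ from above at $x$. It is a \emph{supersolution} if it is lower semicontinuous and $f(\lambda(-A_\psi))(x)\ge\frac12$ whenever $\psi\in C^2$ touches $u$ from below at $x$. It is a \emph{solution} if it is both.
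\end{defn}

If $u$ is a subsolution, $v$ a supersolution and $\beta\ge1$, then $u/\beta$ is a subsolution and $\beta v$ is a supersolution. Both classes are preserved when $g_w$ is pulled back by a M\"obius map. For the inversion $x\mapsto x^*$ in $\partial B_\rho(z)$, the pull-back corresponds to
\[
w_{z,\rho}(x)=\rho^{-2}|x-z|^2\,w(x^*).
\]
We use the following form of the comparison principle of \cite{LNW,GLN}.

\begin{prop}\label{cp}
Let $u$ be a subsolution and $v$ a supersolution in an open set $U\subset\R^n$. Suppose that $\limsup u/v\le1$ along every sequence in $U$ with no accumulation point in $U$. Then $u\le v$.
\end{prop}

\begin{proof}
For $\psi=\ln w$ the equation reads $\mathcal G(\nabla\psi,\nabla^2\psi)=\frac12e^{-2\psi}$. Here
$\mathcal G(\xi,X)=f(\lambda(\frac12|\xi|^2I-\xi\otimes\xi-X))$
is continuous and nonincreasing in $X$. If $\sup(\ln u-\ln v)>0$, then the supremum is attained, and the set of maximum points is compact. Double the variables near this set \cite[Lemma 3.1 and Theorem 3.2]{CIL}. We obtain points $x,y$ with $u(x)>v(y)$, a vector $\xi$ and matrices $X\le Y$ such that
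$\frac12v(y)^{-2}\le\mathcal G(\xi,Y)\le\mathcal G(\xi,X)\le\frac12u(x)^{-2}$.
This is impossible.
\end{proof}

On a ball $B=B_\rho(z)$, the hyperbolic metric gives the solution $\phi_B=(\rho^2-|x-z|^2)/(2\rho)$. By Proposition \ref{cp}, every supersolution $v$ in $U$ satisfies
\begin{equation}\label{low}
v\ge\phi_B\ \text{ in every ball }B\subset U,\qquad\text{and hence}\quad v\ge\tfrac12\operatorname{dist}(\cdot,\partial U).
\end{equation}

\subsection{One-dimensional solutions}

The next lemma adapts the ODE analysis of \cite[Section 3]{DN} to our hypotheses. We need only one profile, and no uniqueness statement for the ODE.

\begin{lem}\label{profile}
There are $T\in(0,\infty]$ and a convex function $W\in C^1([0,T))$ such that $W(0)=0$, $W'(0)=1$, $W(t)\to\infty$ as $t\to T$, and $W(x_n)$ is a supersolution in $\{0<x_n<T\}$. Moreover:
\begin{enumerate}
\item If $\mu>1$, then $T<\infty$.
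\item If $\mu\le1$, then $T=\infty$, $W(x_n)$ is a solution, and $t^{-1.1}W(t)$ is nondecreasing for large $t$. The function $W'/W$ is nonincreasing, and its limit $\kappa$ at infinity is zero if $\mu<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F(\tau)=f(\tau,1,\dots,1)$. This function is continuous and nondecreasing, and it is positive exactly for $\tau>-\mu$. Also $F(1)=1$ and $F(\tau)\ge\tau$ on $[0,1]$. For $s\ge1$ put
\[
\gamma(s)=\max\{\gamma\in[0,3]:F(1-\gamma)\ge s^{-2}\}.
\]
Then $\gamma$ is nondecreasing and right-continuous, $\gamma(s)\ge1-s^{-2}$, and $\gamma(s)\to\min\{3,1+\mu\}$ as $s\to\infty$. If $\mu\le1$, then $\gamma\le2$ and so $F(1-\gamma(s))=s^{-2}$.

The function $s\mapsto\exp\int_2^s\frac{2\,dt}{t\gamma(t)}$ maps $(1,\infty)$ increasingly onto an interval $(y_0,\infty)$ with $y_0\ge0$. Let $P$ be its inverse, extended by $1$ on $[0,y_0]$. Then $P$ is continuous and nondecreasing, and it is locally Lipschitz on $(0,\infty)$. For $y>0$ its right derivative satisfies $2yP'/P=\gamma(P)$ if $y\ge y_0$, and $P'=0$ otherwise. In both cases
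\begin{equation}\label{ode}
P^2\,F(1-2yP'/P)\ge1,\qquad\text{with equality if }\mu\le1 .
\end{equation}
Define $W$ by $t=\int_0^{W(t)}dy/P(y)$, so that $W'=P(W)$ and $T=\int_0^\infty dy/P$. Let $W''$ denote the right derivative of $W'$. Computed with this derivative, the eigenvalues of $-A_{W(x_n)}$ are $\frac12P^2(1-2yP'/P,1,\dots,1)$ with $y=W$. If $\psi$ touches $W(x_n)$ from below, Taylor expansion gives $\nabla^2\psi(\xi,\xi)\le W''\xi_n^2$ for $\xi_n\ge0$, and hence for all $\xi$. The reverse inequality holds if $\psi$ touches from above. By \eqref{ode}, $W(x_n)$ is a supersolution, and it is a solution if $\mu\le1$.

If $\mu>1$, then $P(y)\ge y^{1+\delta}$ for large $y$ and some $\delta>0$, so $T<\infty$. If $\mu\le1$, then $y^{-(1+\mu)/2}P(y)$ is nonincreasing. This gives $T=\infty$ and the assertions on $W'/W=P(W)/W$. Finally, $\gamma(P(y))\ge\frac34$ for $y\ge1$, so $P(y)\ge2^{3/8}P(y/2)$ for $y\ge2$. Since $t\ge\frac{W}{2P(W/2)}+\frac W{2P(W)}$, we obtain $tW'/W\ge\frac12(2^{3/8}+1)>1.1$ once $W\ge2$.
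\end{proof}

Set $W=0$ on $(-\infty,0]$ and $W=+\infty$ on $[T,\infty)$. Define $W_b$ by \eqref{Wb}, with $W_0(t)=\max\{t,0\}$. Then $W_b(t)$ is continuous and nondecreasing in $b$ and in $t$. For $t,\theta>0$ we have
\begin{equation}\label{scale}
W_b(t)\ge t,\qquad W_b(\theta t)=\theta W_{\theta b}(t),\qquad\lim_{b\to\infty}W_b(t)=\infty .
\end{equation}
If $\mu\le1$, the monotonicity of $t^{-1.1}W(t)$ shows that
\begin{equation}\label{sep}
0\le b<b',\ \ H>0\quad\Longrightarrow\quad W_b(t+H)<W_{b'}(t-H)\ \text{ for all large }t .
\end{equation}

\subsection{Barrier functions}

We use two families of M\"obius images of $W_b(x_n)$. First, let $\mu\le1$, let $B$ be a ball and let $a\in\partial B$. Inversion about $a$ gives the solution
\begin{equation}\label{pole}
\phi_{B,a,b}(x)=|x-a|^2\,W_b\Big(\frac{\phi_B(x)}{|x-a|^2}\Big)\le|x-a|^2\,W_b\Big(\frac1{|x-a|}\Big)\qquad\text{in }B .
\end{equation}
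It vanishes on $\partial B\setminus\{a\}$, and it tends to infinity locally uniformly in $B$ as $b\to\infty$.

Second, given a point $o$, a unit vector $\nu$ and $\ep\in\R$, put
\[
s_\ep=(x-o)\cdot\nu+\ep|x-o|^2,\qquad J_\ep=|\nu+\ep(x-o)|^2=1+\ep\big((x-o)\cdot\nu+s_\ep\big),
\]
\[
V_{b,\ep}=J_\ep\,W_b(s_\ep/J_\ep)=W_{b/J_\ep}(s_\ep).
\]
The map $x\mapsto(x-o+\ep|x-o|^2\nu)/J_\ep$ is M\"obius with conformal factor $1/J_\ep$. Hence $V_{b,\ep}$ is a supersolution wherever it is positive and finite, and it is a solution there if $\mu\le1$ or $b=0$. For $\ep>0$, the sets $\{s_\ep<0\}$ and $\{s_{-\ep}>0\}$ are the balls of radius $\frac1{2\ep}$ with centres $o-\frac\nu{2\ep}$ and $o+\frac\nu{2\ep}$. Outside the first ball, $s_\ep$ is at least the distance to that ball.

\begin{lem}\label{bar}
Let $b\ge0$, $\ep>0$, $L>0$ and $\theta>1$.
\begin{enumerate}
\item Suppose $\theta\ge1+2\ep L$. Let $U\subset\{s_\ep<L\}$ be open with $\inf_Us_\ep>0$. Let $u$ be a bounded subsolution in $U$ such that $u\le W_b(\theta L)$ in $U$, and $\limsup u\le s_\ep$ at each point of $\partial U\cap\{s_\ep<L\}$. Then $u(o+t\nu)\le W_b(\theta^3t)$ whenever $t>0$ and $o+t\nu\in U$.
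\item Suppose $\theta(1-2\ep L)\ge1$, and that $\mu\le1$ or $b=0$. Let $v$ be a supersolution near the closed ball $\{s_{-\ep}\ge0\}$. Suppose $v\ge W_b(L/\theta)$ on the disc in which this ball meets $\{(x-o)\cdot\nu=L\}$. Then $v(o+t\nu)\ge W_b(t/\theta^3)$ for $0<t<L$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part let $V=\theta V_{\theta^2b,\ep}\ge s_\ep$. On $\overline U$ we have $J_\ep\le1+2\ep s_\ep\le\theta$. Hence $V\ge\theta W_{\theta b}(L)=W_b(\theta L)$ where $s_\ep=L$. Proposition \ref{cp} on $U\cap\{V<\infty\}$ gives $u\le V$. At $o+t\nu$ we have $J_\ep\ge1$ and $s_\ep\le\theta t$, so $V\le\theta W_{\theta^2b}(\theta t)\le W_b(\theta^3t)$.

For the second part let $V=\theta^{-1}V_{b/\theta^2,-\ep}$ on the cap $\{s_{-\ep}>0,\ (x-o)\cdot\nu<L\}$, where $1/\theta\le J_{-\ep}\le1$. Then $V=0$ on the spherical part of the boundary, and $V\le\theta^{-1}W_{b/\theta}(L)=W_b(L/\theta)$ on the disc. Hence $v\ge V$. At $o+t\nu$ we have $s_{-\ep}\ge t/\theta$, so $V\ge\theta^{-1}W_{b/\theta^2}(t/\theta)\ge W_b(t/\theta^3)$.
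\end{proof}

The first application concerns ordinary boundary points. It is local, so it applies to any domain with a $C^{1,1}$ boundary near $q_0$.

\begin{lem}\label{reg}
Let $q_0\in\partial\Omega$. Every supersolution $v$ in $\Omega\cap B_\rho(q_0)$ satisfies $v\ge(1-o(1))d$ as $x\to q_0$. Every subsolution $u\le M$ in $\Omega\cap B_\rho(q_0)$ which vanishes on $\partial\Omega\cap B_\rho(q_0)$ satisfies $u\le(1+o(1))d$ as $x\to q_0$. The last error term depends on $u$ only through the constant $M$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{low}. For the second, let $x$ be close to $q_0$ and let $q$ be its nearest boundary point. Take $\nu=\nu(q)$, $o=q-\eta\nu$ and $\ep=1/r_0$. For small $L,\eta>0$, the set $U=\Omega\cap\{s_\ep<L\}$ lies in $B_{\rho/2}(q)$, and $\inf_Us_\ep>0$. Put $\theta=1+2\ep L$ and choose $b$ with $W_b(\theta L)\ge M$. Applying Lemma \ref{bar} and letting $\eta\to0$ gives $u(x)\le W_b(\theta^3d(x))$. Since $W_b'(0)=1$ and $L$ may be taken arbitrarily small, the assertion follows.
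\end{proof}

\subsection{Lipschitz estimates}

Call a subsolution $w$ in $U$ \emph{maximal} if $u\le w$ for every subsolution $u$ which equals $w$ outside a compact subset of $U$. By Proposition \ref{cp}, solutions are maximal. Lipschitz regularity was obtained from inversions in \cite{LNW,GLN}. We use the same device to obtain a bound which does not involve $\inf w$.

\begin{lem}\label{lip}
A maximal subsolution $w$ in $U$ is a locally Lipschitz solution. If $\overline B_R(x_0)\subset U$, then
\begin{equation}\label{grad}
|\nabla\sqrt w|\le\frac{200}R\sup_{B_R(x_0)}\sqrt w\qquad\text{a.e.\ in }B_{R/2}(x_0).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\overline B_r(z)\subset U$, $0<\rho<r/2$ and
\begin{equation}\label{invh}
4\rho^2\sup_{B_r(z)}w\le r^2\inf_{B_{2\rho^2/r}(z)}w .
\end{equation}
Then $w_{z,\rho}\le w$ for $\rho^2/r<|x-z|<2\rho^2/r$. Let $u=\max\{w,w_{z,\rho}\}$ for $\rho^2/r<|x-z|<\rho$, and let $u=w$ elsewhere. This function is upper semicontinuous. It is a subsolution, since a function touching $u$ from above at a point of $\partial B_\rho(z)$ also touches $w$. By maximality $u\le w$, that is,
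\begin{equation}\label{inv}
\frac{w(x)}{|x-z|}\ge\frac{w(x^*)}{|x^*-z|}\qquad\text{for }\rho^2/r<|x-z|<\rho .
\end{equation}
For $z$ in a compact set, \eqref{invh} holds with fixed $r$ and $\rho$. Any two nearby points $x,y$ satisfy $y=x^*$ for a sphere of radius $\rho$ with $x$ inside it. Then \eqref{inv} gives $w(x)\ge(1-|x-y|/\rho)w(y)$, so $w$ is locally Lipschitz. If $w$ were not a supersolution, the bump construction of Perron's method \cite[Lemma 4.4]{CIL} would contradict maximality.

The implication \eqref{invh}$\Rightarrow$\eqref{inv} is unaffected by rescaling $x$ or $w$. To prove \eqref{grad} we may therefore take $B_R(x_0)=B_1$ and $\zeta:=\sqrt w\le1$. Suppose that $\Lambda=\operatorname{ess\,sup}_{B_1}(1-|x|)|\nabla\zeta|$ exceeds $100$. Choose a point $a$ of differentiability with $\delta|\nabla\zeta(a)|>0.9\Lambda$, where $\delta=1-|a|$. Put
\[
r=\frac\delta2,\qquad\rho=\frac{2\delta\zeta(a)}{3\Lambda}\le\frac\delta{100},\qquad z=a-\rho\frac{\nabla\zeta(a)}{|\nabla\zeta(a)|}.
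\]
The ball $B_{1.1\rho}(a)$ contains $B_{2\rho^2/r}(z)$. On it we have $|\nabla\zeta|\le1.1\Lambda/\delta$, and hence $\zeta\ge\zeta(a)/6=\Lambda\rho/(8r)\ge2\rho/r$. Thus \eqref{invh} holds. Letting $x\to a$ radially in \eqref{inv} gives $|\nabla w(a)|\le w(a)/\rho$. This says that $\delta|\nabla\zeta(a)|\le\frac34\Lambda$, a contradiction. Hence $\Lambda\le100$, which gives \eqref{grad}.
\end{proof}

\section{Moving spheres and proof of Theorem \ref{B}}\label{s3}

\subsection{Preliminaries and set-up}\label{setup}

Let $w$ be as in Theorem \ref{B}, with $p=0$ and $\nu(p)=e_n$. Put $y=x/|x|^2$ and $\hat w(y)=|y|^2w(x)$. Let $\hat\Omega$ be the image of $\Omega$, with inner normal $\hat\nu$. Let $\hat d$ be the signed distance to $\partial\hat\Omega$, positive in $\hat\Omega$. The tangent balls at $p$ become half-spaces, so with $h=1/(2r_0)$ we have
\begin{equation}\label{slab}
\{y_n>h\}\subset\hat\Omega\subset\{y_n>-h\},\qquad|\hat d-y_n|\le h .
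\end{equation}
For $x\in\partial\Omega$ we have $\nu(x)=e_n+O(|x|)$ and $\nu(x)\cdot x=O(|x|^2)$. Also $\hat\nu=\nu-2(\nu\cdot x)x/|x|^2$. Inverting the tangent balls of radius $|x|/4$ at $x$, we find for $q\in\partial\hat\Omega$ with $|q|$ large that
\begin{equation}\label{normal}
|\hat\nu(q)-e_n|\le C/|q|,\quad\text{and there are tangent balls of radius $|q|/6$ on both sides of $q$.}
\end{equation}
Hence there is a constant $C_0$ such that, for every $\tau>0$ and some $R(\tau)$,
\begin{equation}\label{dd}
\hat d\text{ is }C^1\text{ and }|\nabla\hat d-e_n|\le C_0/|y|\qquad\text{on }\{|y_n|\le\tau,\ |y|\ge R(\tau)\}.
\end{equation}

Fix $R_0$ so large that $\hat w$ is a solution in $D=\hat\Omega\setminus\overline B_{R_0}$, is continuous on $\overline D$, and vanishes on $\overline D\cap\partial\hat\Omega$. Set
\begin{equation}\label{H}
H=h+R_0+\max_{\overline D\cap\partial B_{R_0}}\hat w .
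\end{equation}
Then $\{y_n\ge H\}\subset D$. By the choice of $H$, and by \eqref{low} applied to large balls,
\begin{equation}\label{easy}
\hat w\le y_n+H\ \text{ on }\partial D,\qquad\hat w\ge y_n-H\ \text{ in }D .
\end{equation}

\subsection{Flatness of level sets via moving spheres}

\begin{lem}\label{ms}
Let $R_j\to\infty$. Let $a^j,c^j\in D$ satisfy $a^j/R_j\to\xi$ and $c^j/R_j\to\eta$, where $\xi_n<\eta_n$. Then $\hat w(a^j)\le\hat w(c^j)$ for all large $j$.
\end{lem}

\begin{proof}
Since $\eta_n>\xi_n\ge0$, we can fix $t>0$ with $(1+t)\xi_n<t\eta_n$ and $(1+t)|\xi|^2\ne t|\eta|^2$. We drop the index $j$ and put
\[
z=(1+t)a-tc,\qquad\rho^2=t(1+t)|a-c|^2,\qquad S=\partial B_\rho(z).
\]
Then $a$ lies inside $S$, its inverse point is $a^*=c$, and $|z|^2-\rho^2=(1+t)|a|^2-t|c|^2$. So there is $\delta>0$ such that, for large $j$,
\[
z_n\le-2\delta R,\qquad\rho\le R/\delta,\qquad\operatorname{dist}(0,S)\ge2\delta R .
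\]
Let $K=D\cap B_\rho(z)$ and $y\in\overline K$. By \eqref{slab} we have $(y-z)_n\ge\delta R$. Hence $|y-z|\ge\delta^2\rho$, and the direction $e=(y-z)/|y-z|$ has $n$th component at least $\delta^2$. The point $y^*$ lies on the ray from $y$ in the direction $e$.

We first locate $y^*$. If $|y|\le\delta R$, then $|y^*-y|\ge\operatorname{dist}(y,S)\ge\delta R$. Hence
\begin{equation}\label{high}
y^*_n\ge\delta^3R-h ,
\end{equation}
and in particular $y^*\in D$. Now let $|y|\ge\delta R$. The part of the ray in $\{|y_n|\le H\}$ has length at most $2H/\delta^2$. By \eqref{dd}, $\hat d$ is strictly increasing along this part when $j$ is large. The rest of the ray lies in $D$. Thus $y^*\in D$ unless $y\in S\cap\partial\hat\Omega$, and $\hat d(y^*)\ge\hat d(y)$ for $y$ near $S\cap\partial\hat\Omega$.

It follows that $v=\hat w_{z,\rho}$ is a solution in $K$. We compare it with $\hat w$ on $\partial K$.
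\begin{itemize}
\item On $S\cap D$ we have $\hat w=v$.
\item On $\partial\hat\Omega\setminus S$ we have $\hat w=0<v$.
\item On $\partial B_{R_0}$, \eqref{easy} and \eqref{high} give $v\ge\delta^4(\delta^3R-h-H)$. This exceeds $\hat w$ for large $j$.
\item As $y$ tends to a point of $S\cap\partial\hat\Omega$, Lemma \ref{reg} gives $\hat w(y)/v(y)=(1+o(1))\hat d(y)/\hat d(y^*)\le1+o(1)$.
\end{itemize}
By Proposition \ref{cp}, $\hat w\le v$ in $K$. At the point $a$ this reads $\hat w(a)\le\frac t{1+t}\hat w(c)$.
\end{proof}

\subsection{The mass}

\begin{prop}\label{mass}
There is $b\ge0$, with $b=0$ if $\mu>1$, such that
\begin{equation}\label{sand}
W_b(y_n-H)\le\hat w(y)\le W_b(y_n+H)\qquad\text{in }D .
\end{equation}
\end{prop}

\begin{proof}
Fix $\bar y=(\bar y',\bar y_n)\in D$ and $\theta>1$. All barriers in this proof have $\nu=e_n$. For upper bounds we take $o=(\bar y',-H)$, a large $L$, $\ep=(\theta-1)/(2L)$ and $U=D\cap\{s_\ep<L\}$. Then $\bar y\in U$ and $s_\ep\ge y_n+H\ge R_0$ on $\overline U$. The function $\hat w$ is bounded on $U$, and $\hat w\le s_\ep$ on $\partial D$ by \eqref{easy}. So Lemma \ref{bar} gives
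\begin{equation}\label{imp}
\hat w\le W_b(\theta L)\text{ in }U\quad\Longrightarrow\quad\hat w(\bar y)\le W_b\big(\theta^3(\bar y_n+H)\big).
\end{equation}

\noindent\textbf{Case 1:} $\mu>1$. The hypothesis of \eqref{imp} holds with $b=T/L$, since then $W_b(\theta L)=\infty$. Letting $L\to\infty$ and then $\theta\to1$ gives $\hat w\le y_n+H$. The lower bound is in \eqref{easy}.\medskip

\noindent\textbf{Case 2:} $\mu\le1$. We show that every $b\ge0$ satisfies at least one of the two inequalities in \eqref{sand} throughout $D$.

Suppose first that $\hat w(R_je_n)\le W_b(R_j)$ for some sequence $R_j\to\infty$. Take $L=R_j/\theta$. Points of $U$ satisfy $y_n\le R_j/\theta$ and $|y|\le CR_j$, with $C$ independent of $j$. Hence $\hat w\le\hat w(R_je_n)\le W_b(\theta L)$ in $U$ for large $j$, since otherwise a subsequence would contradict Lemma \ref{ms}. Using \eqref{imp} and letting $\theta\to1$, we obtain the upper bound in \eqref{sand}.

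Otherwise $\hat w(Re_n)\ge W_b(R)$ for all large $R$. To prove the lower bound at $\bar y$ we may assume $\bar y_n>H$. Take $o=(\bar y',H)$, $L=\theta R$ and $\ep=(1-\theta^{-1})/(2L)$. The ball $\{s_{-\ep}\ge0\}$ lies in $D$. On the disc in part 2 of Lemma \ref{bar} we have $y_n\ge\theta R$ and $|y|\le CR$. By Lemma \ref{ms}, $\hat w\ge\hat w(Re_n)\ge W_b(L/\theta)$ on this disc for large $R$. Hence $\hat w(\bar y)\ge W_b((\bar y_n-H)/\theta^3)$, and we let $\theta\to1$.

The values of $b$ for which the lower bound holds form an interval $[0,b_*]$, and $b_*<\infty$ by \eqref{scale}. The upper bound holds for all $b>b_*$, and so also for $b_*$.
\end{proof}

Let $\mu\le1$. By \eqref{sep}, at most one $b$ satisfies \eqref{sand} near infinity, even if $H$ is enlarged. This number is the mass of $w$ at $p$.

\subsection{Proof of Theorem \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
\textbf{Step 1:} With $b$ as in Proposition \ref{mass}, we show that for $y\in D$ with $|y|$ large,
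\begin{equation}\label{fine}
W_b(\hat d-\sigma)\le\hat w\le W_b(\hat d+\sigma),\qquad\sigma(y)=C\min\{1,|y|^{-1/2}\hat d(y)\}.
\end{equation}
Where $\hat d\ge|y|^{1/2}$, this follows from \eqref{sand} and \eqref{slab}. So let $R=|\bar y|$ be large and $\hat d(\bar y)\le\sqrt R$. Let $q$ be the point of $\partial\hat\Omega$ nearest to $\bar y$. Take
\[
\nu=\hat\nu(q),\qquad\ep=10/R,\qquad L=2\sqrt R,\qquad\theta=1+C_1/\sqrt R,
\]
where $C_1$ is a large constant. Let $\eta>0$ be small.

For the upper bound let $o=q-\eta\nu$ and $U=\hat\Omega\cap\{s_\ep<L\}$. By \eqref{normal}, the closed ball $\{s_\ep\le0\}$ is disjoint from the closure of $\hat\Omega$. Hence $\inf_Us_\ep>0$, and $\hat d\le s_\ep<L$ in $U$. Also $U\subset\{|y|>R/2\}$. By \eqref{sand}, $\hat w\le W_b(L+h+H)\le W_b(\theta L)$ in $U$. Applying Lemma \ref{bar} and letting $\eta\to0$ gives $\hat w(\bar y)\le W_b(\theta^3\hat d(\bar y))$.

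For the lower bound let $o=q+\eta\nu$. By \eqref{normal}, the ball $\{s_{-\ep}\ge0\}$ lies in $D$, and $y_n\ge(y-o)\cdot\nu-C$ on it. On the disc in Lemma \ref{bar} we therefore have $\hat w\ge W_b(L-C-H)\ge W_b(L/\theta)$. Letting $\eta\to0$ gives $\hat w(\bar y)\ge W_b(\hat d(\bar y)/\theta^3)$. This proves \eqref{fine}.\medskip

\noindent\textbf{Step 2:} We return to the variable $x$. Since $w=r^2\hat w$ and $|y|=1/r$, it remains to check that $r^2\hat d=d+O(\omega)$. The tangent balls at $p$ show that $d$ and $r^2\hat d$ both equal $x_n+O(r^2)$. This suffices when $d\ge r^{3/2}$. When $d\le r^{3/2}$, we use $r^2\hat d=\inf_{q\in\partial\Omega\setminus\{0\}}r|x-q|/|q|$. This quantity lies between $rd/(r+d)$ and $rd/(r-d)$, so it equals $d+O(r^{1/2}d)$.

Uniqueness of $b$ follows from \eqref{sep} on restricting to the normal at $p$.
\end{proof}

\section{Uniqueness, existence and proof of Theorem \ref{A}}\label{s4}

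Near each $p_i$ we use the notation of Section \ref{setup} with $p=p_i$.

\subsection{Comparison of singular solutions}

\begin{prop}\label{uniq}
Let $\mu\le1$ and let $u,v$ solve \eqref{P}. If the mass of $u$ is at most that of $v$ at every $p_i$, then $u\le v$.
\end{prop}

\begin{proof}
\textbf{Step 1:} We show that $u/v$ is bounded, and that
\begin{equation}\label{ratio}
x^j\to\partial\Omega,\quad\sup_jv(x^j)<\infty\qquad\Longrightarrow\qquad\limsup_{j\to\infty}\frac{u(x^j)}{v(x^j)}\le1 .
\end{equation}
At points of $\partial\Omega\setminus E$ we have $u/v\to1$ by Lemma \ref{reg}. Let $b$ be the mass of $v$ at $p_i$. By \eqref{fine}, for large $|y|$,
\begin{equation}\label{two}
\hat u\le W_b(\hat d+\sigma),\qquad\hat v\ge W_b(\hat d-\sigma),\qquad\sigma\le\hat d/2 .
\end{equation}
The function $k=W_b'/W_b$ is nonincreasing and tends to $b\kappa$ at infinity. Also $tk(t)\to1$ as $t\to0$. Hence $\ln(\hat u/\hat v)\le2\sigma k(\hat d/2)$, and the right side is bounded. It tends to zero as $|y|\to\infty$ with $\hat d$ bounded, so
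\begin{equation}\label{strip}
\limsup_{|y|\to\infty,\ y_n\le\tau}\hat u/\hat v\le1\qquad\text{for every }\tau .
\end{equation}
If $b\kappa=0$, the right side also tends to zero as $\hat d\to\infty$. If $b\kappa>0$, then $W_b$ grows exponentially. In that case a bound on $v=|y|^{-2}\hat v$ forces $\hat d=O(\ln|y|)$, and so $\sigma\to0$. This proves \eqref{ratio}.\medskip

Suppose from now on that $\sup_\Omega u/v=\beta^2$ with $\beta>1$.\medskip

\noindent\textbf{Step 2:} We show that this supremum is not attained. This is a variant of the propagation of touching points in \cite{LNW}. For a positive $C^2$ function $\zeta$,
\[
-A_{\zeta^2}=2\zeta^3\Big[-\nabla^2\zeta+\zeta^{-1}\big(|\nabla\zeta|^2I-\nabla\zeta\otimes\nabla\zeta\big)\Big].
\]
The matrix in round brackets is nonnegative. So for a constant $c$ with $0<c<\zeta$,
\begin{equation}\label{root}
-A_{\beta^2(\zeta-c)^2}\ge\beta^4(1-c/\zeta)^3\,(-A_{\zeta^2}).
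\end{equation}
By \eqref{ratio} there is $\delta>0$ with $u\le\beta v$ on $\{v\le\delta^2\}$. Choose $c\in(0,\delta)$ with $(1-c/\delta)^2\ge1/\beta$. On $U=\{v>\delta^2\}$ let $\tilde v=\beta^2(\sqrt v-c)^2$. Then $\beta v\le\tilde v<\beta^2v$. Applying \eqref{root} to test functions shows that $\tilde v$ is a supersolution.

On $\partial U\cap\Omega$ we have $u\le\tilde v$. Consider a sequence in $U$ tending to $\partial\Omega$. If $v$ is bounded along it, then $\limsup u/\tilde v\le1$ by \eqref{ratio}. If $v\to\infty$, the same holds because $\tilde v/v\to\beta^2$. By Proposition \ref{cp}, $u\le\tilde v$ in $U$. Hence $u<\beta^2v$ everywhere in $\Omega$.\medskip

\noindent\textbf{Step 3:} By Steps 1 and 2, $\limsup_{x\to p_i}u/v=\beta^2$ for some $i$. Invert about this point, and let $\Pi=\{y_n>C_0+h+1\}$, with $C_0$ from \eqref{dd}. By Step 2 and \eqref{strip}, we can choose $\beta_1\in(1,\beta^2)$ with $\sup_{\partial\Pi}\hat u/\hat v<\beta_1$. We will show that $\hat u\le\beta_1\hat v$ in $\Pi$. Together with \eqref{strip}, this contradicts the choice of $p_i$.

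For $t\in(1,2]$ the function $v_t(y)=\hat v(ty)$ is $t$ times a solution, so it is a supersolution in $\Pi$. By \eqref{slab} and \eqref{dd}, for $y\in\overline\Pi$ and any $\tau$,
\begin{align}
\hat d(ty)-\hat d(y)&\ge(t-1)y_n-2h,\label{d1}\\
\hat d(ty)-\hat d(y)&\ge(t-1)(y_n-C_0)\ge t-1\qquad\text{if }y_n\le\tau\text{ and }|y|\ge R(2\tau).\label{d2}
\end{align}
Fix $t$. Recall that $\sigma$ is bounded, and tends to zero as $|y|\to\infty$ with $y_n$ bounded. Use \eqref{d1} for large $y_n$ and \eqref{d2} for the remaining $y_n$. We find that $\hat d(y)+\sigma(y)\le\hat d(ty)-\sigma(ty)$ outside a bounded subset of $\overline\Pi$. By \eqref{two}, $\hat u\le v_t$ there.

Next consider $\partial\Pi$. There $\hat d$ lies between positive constants, and $\hat d(ty)\ge\hat d(y)$ for large $|y|$ by \eqref{d2}. So \eqref{two} gives $\hat u\le\beta_1v_t$ outside a compact subset of $\partial\Pi$ which does not depend on $t\in(1,2]$. On that compact set the same inequality holds for $t$ close to $1$, by continuity. For such $t$, Proposition \ref{cp} gives $\hat u\le\beta_1v_t$ in $\Pi$. Letting $t\to1$ completes the proof.
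\end{proof}

\subsection{Existence with prescribed masses}

In the next lemma we use a function without critical points to build an admissible metric. This device is due to Yuan \cite{Yuan}, and was extended to all cones with $\mu=1$ in \cite{DN2}. Here the function must also peak at the points $p_i$.

\begin{lem}\label{super}
Let $\mu\le1$ and $\mathbf b\in[0,\infty)^N$. There is a supersolution $\overline w$ in $\Omega$ which is positive and continuous on $\overline\Omega\setminus E$, and which near each $p_i$ equals
\[
\overline w_i(x)=|x-p_i|^2\,W_{b_i}(y_n+H_i),\qquad y_n=\frac{(x-p_i)\cdot\nu(p_i)}{|x-p_i|^2},
\]
for some constant $H_i>h$.
\end{lem}

\begin{proof}
Put $Q_i=|x-p_i|^2e^{b_i\kappa y_n}$ and $S_i(r)=\overline\Omega\cap\partial B_r(p_i)$. We first find radii $r_1<r_2$, with the balls $\overline B_{r_2}(p_i)$ disjoint, and a positive $\Psi\in C^\infty(\overline\Omega)$ such that
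\begin{equation}\label{back}
\lambda(-A_\Psi)\in\Gamma\ \text{ on }\overline\Omega,\qquad\max_{S_i(r_1)}\frac{Q_i}\Psi<\min_{S_i(r_2)}\frac{Q_i}\Psi\quad\text{for all }i .
\end{equation}
If $\kappa=0$, take $r_2=2r_1$ small. Take $\Psi=\phi_B$ for a ball $B\supset\overline\Omega$ so large that $\max_{\overline\Omega}\Psi<2\min_{\overline\Omega}\Psi$.

Suppose $\kappa>0$, so that $\mu=1$. Let $z_i$ be the centre of the exterior tangent ball at $p_i$. Choose a Morse function on $\R^n$ which equals $-|x-z_i|$ on a small closed ball about each $p_i$. It has finitely many critical points in a large open ball containing $\overline\Omega$. The complement of the small balls in the large one is connected. So a diffeomorphism of the large ball, equal to the identity on the small balls, moves all these points out of $\overline\Omega$. We obtain $\chi\in C^\infty(\overline\Omega)$ which has no critical points and equals $-|x-z_i|$ near $p_i$. Each $p_i$ is a strict local maximum point of $\chi$ on $\overline\Omega$. Choosing first $r_2$ and then $r_1$ small, we have $\min_{S_i(r_1)}\chi>\max_{S_i(r_2)}\chi$.

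Let $\Psi=\exp(-\Lambda e^{-\ell\chi})$, $Z=\Lambda\ell e^{-\ell\chi}$ and $C_2=\max|\nabla^2\chi|$. Then
\[
-\frac{A_\Psi}{Z\Psi^2}\ge\Big(\frac Z2|\nabla\chi|^2-C_2\Big)I+(\ell-Z)\nabla\chi\otimes\nabla\chi .
\]
With $a=\frac Z2|\nabla\chi|^2-C_2$, the right side has eigenvalues $(-a+\ell|\nabla\chi|^2-2C_2,a,\dots,a)$. Fix $\ell$ so that $\ell|\nabla\chi|^2>2C_2$. For large $\Lambda$ we have $a>0$, and this vector lies in $\Gamma$ because $\mu=1$. Also $\min_{S_i(r_1)}\Psi/\max_{S_i(r_2)}\Psi\to\infty$ as $\Lambda\to\infty$. This gives \eqref{back}.

Now choose $c_i>0$ such that $c_iQ_i<\Psi$ on $S_i(r_1)$ and $c_iQ_i>\Psi$ on $S_i(r_2)$. For large $\beta$, the function $\beta\Psi$ is a supersolution. Define $H_i$ by $W_{b_i}(H_i)=\beta c_i$. As $\beta\to\infty$ we have $H_i\to\infty$. Since $W_{b_i}'/W_{b_i}\to b_i\kappa$, it follows that $\overline w_i/\beta\to c_iQ_i$ uniformly on $S_i(r_1)\cup S_i(r_2)$. So for large $\beta$, $\overline w_i$ is a solution in $\Omega$ which is less than $\beta\Psi$ on $S_i(r_1)$ and greater than $\beta\Psi$ on $S_i(r_2)$. Let $\overline w$ equal $\overline w_i$ in $B_{r_1}(p_i)$, $\min\{\overline w_i,\beta\Psi\}$ in $B_{r_2}(p_i)\setminus B_{r_1}(p_i)$, and $\beta\Psi$ elsewhere.
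\end{proof}

\begin{prop}\label{exist}
For every $\mu$ there is a solution in $\Omega$ which vanishes on $\partial\Omega$. If $\mu\le1$ and $\mathbf b\in[0,\infty)^N$, then \eqref{P} has a solution with mass $b_i$ at each $p_i$. It satisfies $w\ge\phi_{B_i,p_i,b_i}$ in the interior tangent ball $B_i$ at $p_i$.
\end{prop}

\begin{proof}
For the first assertion take $E=\emptyset$ and $\overline w=\phi_B$ with $B\supset\overline\Omega$. For the second take $\overline w$ from Lemma \ref{super}. Let $\mathcal F$ be the set of subsolutions $u\le\overline w$ in $\Omega$ which vanish on $\partial\Omega\setminus E$.

The function $\underline w(x)=\max\{\phi_B(x):x\in B\subset\Omega\}$ is a Lipschitz subsolution with $d/2\le\underline w\le d$. By \eqref{low} it belongs to $\mathcal F$. Let $w$ be the upper semicontinuous envelope of $\sup\mathcal F$. It is a subsolution by \cite[Lemma 4.2]{CIL}. It vanishes on $\partial\Omega\setminus E$ by the uniformity in Lemma \ref{reg}. Thus $w\in\mathcal F$. A subsolution which equals $w$ outside a compact set lies below $\overline w$ by Proposition \ref{cp}, and so belongs to $\mathcal F$. Hence $w$ is maximal, and it is a solution by Lemma \ref{lip}.

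Finally, $\phi_{B_i,p_i,b_i}=|x-p_i|^2W_{b_i}(y_n-h)$ lies below $\overline w$ near $p_i$. By Proposition \ref{cp} it does so in all of $B_i$. Extend it by zero. Its maximum with $\underline w$ then belongs to $\mathcal F$, so $w\ge\phi_{B_i,p_i,b_i}$. Therefore $W_{b_i}(y_n-h)\le\hat w\le W_{b_i}(y_n+H_i)$ near infinity, and the mass at $p_i$ is $b_i$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}[Proof of Theorem \ref{A}]
\textbf{Case 1:} $\mu>1$. A solution exists by Proposition \ref{exist}. By Theorem \ref{B} and Lemma \ref{reg}, every solution of \eqref{P} satisfies $w/d\to1$ on all of $\partial\Omega$. Uniqueness follows from Proposition \ref{cp}.\medskip

\noindent\textbf{Case 2:} $\mu\le1$. By Propositions \ref{mass}, \ref{uniq} and \ref{exist}, the vector of masses defines a bijection from the solution set onto $[0,\infty)^N$. Property (a) follows from Proposition \ref{uniq} and \eqref{sep}.

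If $b_i=0$, then $w_{\mathbf b}\to0$ at $p_i$ by Theorem \ref{B}. Conversely, if $w_{\mathbf b}\to0$ at $p_i$, then $w_{\mathbf b}/d\to1$ there by Lemma \ref{reg}. Thus $\hat w_{\mathbf b}(te_n)/t\to1$ as $t\to\infty$, which forces $b_i=0$. This is (b).

For (c), let $\mathbf b^j\to\mathbf b$. By (a), the functions $w_{\mathbf b^j}$ lie between two fixed solutions of \eqref{P}. By \eqref{grad} they are precompact in $C^0_{\mathrm{loc}}(\Omega)$, and each limit solves \eqref{P}. The constants in \eqref{H} are bounded in $j$, so \eqref{sand} passes to the limit. Hence each limit equals $w_{\mathbf b}$.

For (d), it suffices to consider a sequence with $b_i^j\to\infty$ for one fixed $i$. Let $G$ be the open set of points near which $w_{\mathbf b^j}\to\infty$ uniformly. It contains $B_i$ by Proposition \ref{exist}. Let $B$ be a ball with $\overline B\subset\Omega$, and suppose that $a\in\partial B$ and $\overline B_\eta(a)\subset G$. For each $b$, comparison gives $w_{\mathbf b^j}\ge\phi_{B,a,b}$ in $B\setminus\overline B_\eta(a)$ for large $j$. Hence $B\subset G$. It follows that $G$ is closed in $\Omega$, so $G=\Omega$.
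\end{proof}

\section{Local completeness and proof of Theorem \ref{C}}\label{s5}

In this section $w$ is a solution in $\Omega$ with no boundary condition, and constants may depend on $w$. Put
\[
m=\frac wd\ge\frac12,\qquad\Phi=\begin{cases}m&\text{if }\mu>1\\W^{-1}(m)&\text{if }\mu\le1.\end{cases}
\]
Since $m$ is bounded on compact sets, $d$ is small wherever $m$ is large. Starting from such a point, we construct a curve of finite $g_w$-length along which $\Phi$ grows geometrically. An a priori bound on $\Phi$ forces this curve to end at a nearby boundary point. This last step follows the pattern of the proof of the Carleson estimate in \cite{CFMS}.

\subsection{An a priori bound}

\begin{lem}\label{apriori}
There is a constant $C$ such that $\Phi\le Cd^{-C}$ wherever $m\ge C$.
\end{lem}

\begin{proof}
\textbf{Case 1:} $\mu>1$. Let $B_{2r}(z)\subset\Omega$ and put $\beta=40r^{-1}\sup_{B_r(z)}w$. By \eqref{low}, $\beta\ge1$. Choose $o,\nu,\ep$ so that $\{s_\ep<0\}=B_{39r/40}(z)$. Apply part 1 of Lemma \ref{bar} to $w/\beta$ on $\{|x-z|>r,\ s_\ep<L\}$, with $L=r/4$, $\theta=2$ and $b=2T/r$. As $o$ ranges over the sphere, we obtain $w/\beta\le W_b(2r/5)=Cr$ for $r<|x-z|\le41r/40$. Thus
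\[
\sup_{B_{41r/40}(z)}w\le C\sup_{B_r(z)}w .
\]
Iterate this with $r=d(z)/2$ as $z$ moves along a normal, from depth $r_0$ to depth $d(x)$. The number of steps is $O(\ln(1/d(x)))$, so $w\le Cd^{-C}$.\medskip

\noindent\textbf{Case 2:} $\mu\le1$. We first claim that there is $b\ge1$ such that
\begin{equation}\label{minb}
\min_{\overline B_\rho(a)}w\le\rho^2\,W(b/\rho)\qquad\text{whenever }0<\rho<d(a)\le r_0/2 .
\end{equation}
Let $q$ be the boundary point nearest to $a$. Let $B\subset\Omega$ be the ball of radius $r_0/2$ with centre $z=a+\frac{r_0}2\nu(q)$. Fix $b\ge1$ so that $\phi_{B,a,b}(z)=\frac14r_0^2W_b(1/r_0)$ exceeds the maximum of $w$ on $\{d\ge r_0/2\}$. If \eqref{minb} failed, then \eqref{pole} and comparison on $B\setminus\overline B_\rho(a)$ would give $w(z)\ge\phi_{B,a,b}(z)$. This proves the claim.

Now fix $x$ with $m(x)$ large, and write $d=d(x)$. The function $\ell=\ln(4w/d)$ is nonnegative on $B_{d/2}(x)$ by \eqref{low}. Let $a$ maximise $(d/8-|y-x|)\ell(y)$ over $\overline B_{d/8}(x)$. Put $\ell_0=\ell(a)$ and $\delta=d/8-|a-x|$. Then $\ell_0\ge\ell(x)\ge8$ and $\delta\ge d/\ell_0$. On $B_{\delta/\ell_0}(a)$ we have $\ell\le\ell_0/(1-1/\ell_0)\le\ell_0+2$. By \eqref{grad} there is a small absolute constant $c$ such that
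\begin{equation}\label{small}
\ell\ge\ell_0-1\ \text{ on }\overline B_\rho(a),\qquad\rho=cd/\ell_0^2 .
\end{equation}
For $\psi=|y-a|^{-\tau}$ with $\tau>0$, the vector $\lambda(-A_\psi)$ is a positive multiple of $(-1,1,\dots,1)\notin\Gamma$. So all positive multiples of $\psi$ are subsolutions. Comparison on $\rho<|y-a|<d/4$ gives
\[
\ell(y)\ge(\ell_0-1)\,\frac{\ln\big(d/(4|y-a|)\big)}{\ln\big(d/(4\rho)\big)} .
\]
Since $\ell_0$ is large, it follows that $\ell\ge\sqrt{\ell_0}$ on $\overline B_{d/8}(a)$. Apply \eqref{minb} to this ball. As $W(t)\le e^{Ct}$, we obtain $\ell_0\le Cd^{-2}$, and hence $\rho\ge d^5/C$. Now apply \eqref{minb} to the ball in \eqref{small}. This gives $w(x)\le e\rho^2W(b/\rho)\le d\,W(Cd^{-5})$, that is, $\Phi(x)\le Cd^{-5}$.
\end{proof}

\subsection{Short paths}

Gradient estimates for $\ln w$ in terms of a one-sided bound fail when $\mu=1$ \cite{CLL}. We therefore control lengths by a covering argument based on \eqref{grad}. Let $\alpha=1/(10n)$. For $x_0\in\Omega$ write $d_0=d(x_0)$ and $M=m(x_0)$.

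\begin{lem}\label{path}
Let $K\ge1$, and let $M$ be large in terms of $n$ and $K$. Let $G\subset\Omega\cap B_{Kd_0}(x_0)$ be a connected open set which contains $x_0$ and on which $w\ge M^{1-\alpha}d_0$. Suppose that $M<M'\le M^{1+\alpha}$ and $M'<\sup_Gm$. Then $x_0$ can be joined to $\{m\ge M'\}$ by a path in $\Omega\cap B_{(K+1)d_0}(x_0)$ of $g_w$-length at most $M^{-\alpha}$.
\end{lem}

\begin{proof}
Put $r=M^{-4\alpha}d_0$. Follow a path in $G$ from $x_0$ to $\{m>M'\}$. Stop at the first point $a_1$ whose distance to $\{m\ge M'\}$ is at most $r$. On the stopped path $m\le M'$, and so $d\ge M^{-2\alpha}d_0>2r$. Since $w\ge d/2$, a segment of $g_w$-length at most $4M^{-2\alpha}$ joins $a_1$ to $\{m\ge M'\}$.

Suppose $a_1\ne x_0$, and let $a$ be a point of the stopped path. Then $w\le(K+2)M^{1+\alpha}d_0$ on $B_r(a)$. By \eqref{grad}, $w\ge\frac14M^{1-\alpha}d_0$ on $B_\rho(a)$, where $\rho=c(K)M^{-5\alpha}d_0$. Divide $\R^n$ into closed cubes of diameter $\rho/2$. At most $CM^{5n\alpha}=CM^{1/2}$ of them meet the stopped path, and their union is connected. Any segment in one of these cubes has $g_w$-length at most $1/M$. Passing through each cube at most once, we join $x_0$ to $a_1$ by a path of length at most $CM^{-1/2}$. The total length is at most $M^{-\alpha}$ when $M$ is large.
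\end{proof}

\begin{lem}\label{step}
There are $C,c>0$ with the following property. If $M\ge C$, then a path in $\Omega\cap B_{Cd_0}(x_0)$ of $g_w$-length at most $CM^{-\alpha}$ joins $x_0$ to a point $x_1$ with
\[
m(x_1)\ge(1+c)\,m(x_0),\qquad\Phi(x_1)\ge(1+c)\,\Phi(x_0).
\]
\end{lem}

\begin{proof}
Let $q$ be the boundary point nearest to $x_0$, and let $\nu=\nu(q)$.\medskip

\noindent\textbf{Step 1:} We first increase $m$ by the factor $1.01$. Take $o=q$ and $\ep=1/(2r_0)$, so that $s_\ep\ge d$ in $\Omega$. Let $\psi=s_\ep+|x-x_0|^2/(8d_0)$. Since $\nabla^2\psi$ is a constant multiple of $I$, the matrix $A_\psi$ is constant. Evaluating at $x_0$ gives $-A_\psi=(\frac12-\frac14(1+\ep d_0))I\ge\frac18I$. Thus $0.99M\psi$ is a supersolution. It is less than $w$ at $x_0$, because $d_0$ is small.

Let $G$ be the component of $\{w>0.99M\psi\}\cap B_{d_0/2}(x_0)$ containing $x_0$. By Proposition \ref{cp}, $\overline G$ meets $\partial B_{d_0/2}(x_0)$. On that sphere $\psi\ge d+d_0/32\ge\frac{49}{48}d$, so $\sup_Gm>1.01M$. Now apply Lemma \ref{path} with $M'=1.01M$. This proves the lemma when $\mu>1$.\medskip

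\noindent\textbf{Step 2:} Let $\mu\le1$. Put $t_0=\Phi(x_0)$, so that $W(t_0)=M$, and let $\delta=\alpha/6$. Since $\ln W$ is concave, for large $M$ we have
\begin{equation}\label{conc}
W((1-4\delta)t_0)\ge M^{1-5\delta},\qquad W((1+4\delta)t_0)\le M^{1+5\delta}.
\end{equation}
Take $L=d_0/\delta$, $o=x_0-L\nu$ and $\ep=\delta/L$. Let $U=\Omega\cap\{s_\ep<(1+8\delta)L\}$. Then $x_0\in U\subset B_{Kd_0}(x_0)$ with $K=2/\delta^2$. As $d_0$ is small, the exterior ball at $q$ contains $\{s_\ep<s_\ep(q)\}$, and it also forces $(x-o)\cdot\nu>0$ in $U$. Hence
\[
s_\ep\ge(1-\delta)L,\qquad1\le J_\ep\le1+3\delta\qquad\text{in }U .
\]
Since $\delta t_0\ge2$, the function
\[
\psi=\frac{\delta t_0}2\,V_{t_0/L,\ep}=\frac{d_0}2\,J_\ep\,W\Big(\frac{t_0s_\ep}{LJ_\ep}\Big)
\]
is a supersolution in $U$. At $x_0$ we have $s_\ep/J_\ep<L$, so $\psi(x_0)<w(x_0)$. By \eqref{conc}, $\psi\ge M^{1-\alpha}d_0$ in $U$. On $\overline U\cap\{s_\ep=(1+8\delta)L\}$ we have $\psi\ge\frac12d_0W((1+4\delta)t_0)$.

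Let $G$ be the component of $\{w>\psi\}\cap U$ containing $x_0$. By Proposition \ref{cp}, $\overline G$ meets $\partial U$. If it meets $\partial\Omega$, then $m$ is unbounded on $G$. Otherwise it meets $\{s_\ep=(1+8\delta)L\}$, where $d\le(K+1)d_0$. In both cases
\[
\sup_Gm>M':=\frac{W((1+4\delta)t_0)}{4K}.
\]
By \eqref{conc}, $M'\le M^{1+\alpha}$. If $M'>M$, we use Lemma \ref{path} to move to a point where $m\ge M'$. If $M'\le M$, we stay at $x_0$. A fixed number of applications of Step 1 then increases $m$ by the factor $4K$. At the final point $m\ge4KM$ and $\Phi\ge(1+4\delta)t_0$.
\end{proof}

\subsection{Proofs of Theorem \ref{C} and Corollary \ref{D}}

\begin{proof}[Proof of Theorem \ref{C}]
If $w=0$ on $\Sigma$, then $w\le2d$ near each point of $\Sigma$ by Lemma \ref{reg}. Hence $g_w$ is locally complete near $\Sigma$.

Conversely, suppose that $g_w$ is locally complete near $\Sigma$. Let $m(x_0)$ be large. Iterating Lemma \ref{step} gives points $x_j$ at which $m$ and $\Phi$ grow geometrically. The paths joining them form a curve of finite $g_w$-length. By Lemma \ref{apriori},
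\[
\sum_jd(x_j)\le C\sum_j\Phi(x_j)^{-1/C}\le C'\,\Phi(x_0)^{-1/C}.
\]
So the curve converges to a point of $\partial\Omega$ within distance $C''\Phi(x_0)^{-1/C}$ of $x_0$. This point cannot lie in $\Sigma$. Therefore $\Phi$, and with it $w/d$, is bounded near each point of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Translate the half-space to $\{y_n>\frac12\}$. Its image under $y\mapsto y/|y|^2$ is $\Omega=B_1(e_n)$. By Theorem \ref{C}, $w$ corresponds to a solution of \eqref{P} with $E=\{0\}$. The function $y_n-\frac12$ also corresponds to a solution. When $\mu\le1$, so does $W_b(y_n-\frac12)$, and its mass is $b$. The conclusion follows from Theorem \ref{A}.
\end{proof}

\end{document}
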